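# A short proof of error correction in the Hopfield model on a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löwe and Vermet stated that the Hopfield model on a sufficiently regular and well connected graph repairs a linear number of arbitrary errors, with bounds on the number of patterns and on the retrieval time. We give a short, self-contained proof of their theorem. It uses Hoeffding's inequality, one exponential moment bound and one recursion. The argument also removes the maximum degree from the capacity bound, and it covers Erdős–Rényi graphs whose average degree is a large constant times $\log N$.

## 1. Introduction

Hopfield's network [6] stores binary patterns in the couplings between $N$ neurons and recalls them by repeated threshold updates. On the complete graph, McEliece, Posner, Rodemich and Venkatesh [11] showed that of the order of $N/\log N$ random patterns are stable, and this order is optimal [1]. Komlós and Paturi [7] proved that each pattern then attracts a whole Hamming ball of linear radius within $O(\log\log N)$ parallel steps. For randomly placed errors, see Burshtein [2].

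On other architectures the spectrum of the graph enters. Regular graphs were treated by Komlós and Paturi [8] and irregular ones by Löwe and Vermet [10], whose main theorem is the subject of this note. The proof in [10] takes a union bound over the sets $I$ and $J$ of wrong neurons before and after an update. It splits the noise into four quadratic forms on subgraphs, each with its own eigenvalue and tail estimates. The resulting one-step bound is a maximum of five functions, and four recursions are analyzed in order to iterate it.

We keep the union bound over $I$ and $J$, which goes back to Komlós and Paturi, and shorten the rest in three ways.

First, we show at the outset that each uncorrupted pattern is stable with a margin at every neuron. After that only the couplings between $J$ and $I$ matter, and they form a single quadratic form, whether or not the two sets overlap. Combining a margin with a contraction is a device familiar from the analysis of the projected power method [3, 13].

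Second, we divide the field at each neuron by its degree. This does not change the dynamics, and it reduces all we need to know about the graph to one norm estimate.

Third, the order of the retrieval time is unchanged if the contraction factor is replaced by a fixed positive power of itself. One crude recursion therefore suffices.

Section 2 fixes the notation. Section 3 states the result and derives the theorem of [10] from it. Section 4 proves two elementary lemmas, and Section 5 completes the proof.

## 2. The model

Let $G$ be a simple graph on $V=\{1,\dots,N\}$ with adjacency matrix $A=(a_{ij})$, degrees $d_i$, minimum degree $\delta$ and maximum degree $m$. Write $\lambda_1\ge\dots\ge\lambda_N$ for the eigenvalues of $A$ and put $\kappa=\max_{i\ge2}|\lambda_i|$. Recall that $\delta\le\lambda_1\le m$.

The patterns $\xi^1,\dots,\xi^M$ are independent and uniform on $\{-1,1\}^N$. If $G$ is random, they are independent of $G$. The parallel dynamics $T=(T_j)_{j\in V}$ is given by
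$$
T_j(x)=\operatorname{sgn}\Big(\sum_{i=1}^N a_{ji}\,x_i\sum_{\nu=1}^M\xi_j^\nu\xi_i^\nu\Big),\qquad x\in\{-1,1\}^N,
$$
with $\operatorname{sgn}(0)=1$. We write $T^k$ for its $k$th iterate and $d_H$ for the Hamming distance.

The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator norm of a matrix. The Frobenius norm is $\|\cdot\|_F$, the indicator vector of $I\subset V$ is $\mathbf 1_I$, and $\mathbf 1=\mathbf 1_V$.

## 3. Results

The two hypotheses of [10] are the following.

**(H1)** $\delta>c_1\lambda_1$ for a constant $c_1\in(0,1)$.

**(H2)** $\lambda_1\ge c\,\kappa\log N$ for a sufficiently large constant $c$.

We prove a statement for fixed $N$, with a weaker condition in place of (H2). The constants are not optimized.

**Theorem 3.1.** *Let $N\ge3$, assume (H1), and put $\varrho_1=(c_1/128)^{16}$. Suppose that*
$$
1\le M\le\frac{\delta}{24\log N}\qquad\text{and}\qquad \gamma:=\frac{\kappa}{\lambda_1}\min\{M,\log N\}\le\varrho_1 .
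$$
*Then, with probability at least $1-2/N$, we have $T^k(x)=\xi^\mu$ for all $\mu$, all $x$ with $d_H(x,\xi^\mu)\le\varrho_1N$, and all*
$$
k\ge\lceil 17\log\log N\rceil+\Big\lceil\frac{16\log N}{\log(1/\gamma)}\Big\rceil .
$$

This contains the main theorem of Löwe and Vermet.

**Corollary 3.2** ([10, Theorem 3.3]). *Under (H1) and (H2) there are $\alpha_c,C>0$ and $\varrho_1\in(0,1/2)$ with the following property. If*
$$
M=\alpha\frac{\lambda_1^2}{m\log N}-\frac{\kappa\lambda_1}{m}
$$
*with $\alpha<\alpha_c$, then for every $\varrho\in(0,\varrho_1]$,*
$$
\mathbb P\big[T^k(x)=\xi^\mu\text{ for all }\mu\text{ and all }x\text{ with }d_H(x,\xi^\mu)\le\varrho N\big]\to1\qquad(N\to\infty),
$$
*provided that*
$$
k\ge C\max\Big\{\log\log N,\ \frac{\log N}{\log(\lambda_1/(\kappa\log N))}\Big\}.
$$

*Proof.* Take $\varrho_1$ from Theorem 3.1, $\alpha_c=c_1/24$, and $c\ge1/\varrho_1$ in (H2). Since $\lambda_1^2/m\le\lambda_1<\delta/c_1$, we have $M\le\delta/(24\log N)$. Moreover, $\gamma\le\kappa\log N/\lambda_1\le\varrho_1$. So Theorem 3.1 applies, and $C=35$ works once $\log\log N\ge1$. ∎

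**Remark 3.3.** On the complete graph, $\lambda_1=\delta=N-1$ and $\kappa=1$. We recover retrieval of order $N/\log N$ patterns in $O(\log\log N)$ steps, as in [7].

In general, Theorem 3.1 improves the capacity bound of [10] by a factor of order $m/\lambda_1$. Consider, for example, the power law graphs of [10, Corollary 3.8], with expected average degree $d$ and maximum expected degree $\overline m\gg d$. It is shown there that (H1) and (H2) hold and that $\delta$ is of order $d$. The order of the capacity bound thus rises from $d^2/(\overline m\log N)$ to $d/\log N$.

For Erdős–Rényi graphs, [10] assumes $p\ge c_0(\log N)^2/N$, and Remark 3.7 there asks whether this can be relaxed. The next corollary, which is not needed for the main proof, shows that it can.

**Corollary 3.4.** *There are absolute constants $\alpha,\varrho>0$ with the following property. Let $G$ have law $G(N,p)$ and let $1\le M\le\alpha pN/\log N$. With probability tending to one, every $x$ within distance $\varrho N$ of a pattern reaches that pattern in $O(\log N)$ steps and stays there.*

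*Proof.* Let $\alpha\le1/48$, so that $pN\ge48\log N$. By Chernoff's bound, all degrees lie strictly between $pN/2$ and $2pN$ with probability tending to one. Then (H1) holds with $c_1=1/4$, and $M\le\delta/(24\log N)$.

By [9, Theorem 5.2], if $pN\ge\log N$, then $\|A-\mathbb EA\|$ is at most an absolute constant times $\sqrt{pN}$, with probability at least $1-1/N$. Weyl's inequality gives $\kappa\le\|A-\mathbb EA\|+p\le C_0\sqrt{pN}$ with $C_0$ absolute. Since $\min\{M,\log N\}\le\sqrt{M\log N}$, we get $\gamma\le2C_0\sqrt\alpha$. This is at most $\varrho_1$ for small $\alpha$. ∎

## 4. Technical preparations

From now on the assumptions of Theorem 3.1 are in force. In particular, $\kappa/\lambda_1\le\gamma\le c_1/2$. Let
$$
B=(b_{ji}),\qquad b_{ji}=a_{ji}/d_j,
$$
so that $B\mathbf 1=\mathbf 1$. The first lemma says that small blocks of $B$ have small norm.

**Lemma 4.1.** *Let $I,J\subset V$ have at most $s$ elements each. Let $Q=(q_{ji})$ agree with $B$ on $J\times I$ and vanish elsewhere. Then*
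$$
\|Q\|\le\eta:=\frac4{c_1^2}\Big(\sqrt{\frac sN}+\frac\kappa{\lambda_1}\Big),\qquad
\sum_{j,i}q_{ji}\le\eta s,\qquad \|Q\|_F^2\le\frac{\eta s}\delta .
$$

*Proof.* Let $v$ be a unit eigenvector of $A$ for $\lambda_1$, so that $\|Aw\|\le\kappa\|w\|$ for $w\perp v$. From
$$
c_1\lambda_1\sqrt N\le\|A\mathbf 1\|\le\lambda_1|\langle v,\mathbf 1\rangle|+\kappa\sqrt N
$$
we get $|\langle v,\mathbf 1\rangle|\ge c_1\sqrt N/2$.

Write a unit vector $z$ as $z=a\mathbf 1+w$, with $a=\langle v,z\rangle/\langle v,\mathbf 1\rangle$. Then $w\perp v$, $|a|\sqrt N\le2/c_1$ and $\|w\|\le3/c_1$. Since $Bz=a\mathbf 1+Bw$, the restriction of $Bz$ to $J$ has norm at most
$$
|a|\sqrt s+\frac{\|Aw\|}{\delta}\le\frac2{c_1}\sqrt{\frac sN}+\frac{3\kappa}{c_1^2\lambda_1}\le\eta .
$$
Hence $\|Q\|\le\eta$. The second claim follows from $\sum q_{ji}=\mathbf 1_J^{\mathsf T}Q\mathbf 1_I$, and the third from $q_{ji}^2\le q_{ji}/\delta$. ∎

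**Remark 4.2.** Lemma 4.1 takes the place of [10, Lemma 4.4], which bounds the number of edges from $J$ to $I$ by $\lambda_1|I||J|/N+\kappa\sqrt{|I||J|}$. That bound is true for regular graphs, but it can fail under (H1) and (H2).

For an example, join $i$ and $j$ independently with probability $w_iw_j$, where $w_i=1$ on one half of $V$ and $w_i=1/2$ on the other. With high probability $\lambda_1\sim5N/8$, $\delta\sim3N/8$ and $\kappa=O(\sqrt N)$. Split the first half into equal parts $I$ and $J$. These are joined by $|I||J|$ edges, whereas the bound is $(5/8+o(1))|I||J|$. Normalizing by the degrees avoids this difficulty.

The second lemma is a weighted version of an estimate of Komlós and Paturi [8]. Its proof is the classical comparison with Gaussian variables, as in Hanson and Wright [4].

**Lemma 4.3.** *Let $Q$ be an $N\times N$ matrix with nonnegative entries, zero diagonal and $\|Q\|\le1/4$. If $u$ is uniform on $\{-1,1\}^N$, then*
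$$
\mathbb E\exp(u^{\mathsf T}Qu)\le\exp(2\|Q\|_F^2).
$$

*Proof.* Replacing $Q$ by $(Q+Q^{\mathsf T})/2$ preserves the form and increases neither norm. So let $Q$ be symmetric, with eigenvalues $\theta_i$, and let $g$ be a standard Gaussian vector.

We have $0\le\mathbb Eu_i^n\le\mathbb Eg_i^n$ for all $n$, and the power series of $\exp(u^{\mathsf T}Qu)$ in the coordinates of $u$ has nonnegative coefficients. We may compare term by term, because $\mathbb E e^{\|g\|^2/4}<\infty$. This gives
$$
\mathbb Ee^{u^{\mathsf T}Qu}\le\mathbb Ee^{g^{\mathsf T}Qg}=\prod_i(1-2\theta_i)^{-1/2}\le\exp\sum_i(\theta_i+2\theta_i^2),
$$
where we used $-\log(1-y)\le y+y^2$ for $|y|\le1/2$. Finally, $\sum\theta_i=\operatorname{tr}Q=0$ and $\sum\theta_i^2=\|Q\|_F^2$. ∎

## 5. Proof of the main result

We begin with the effect of a single update. For $M=1$ it amounts to a contraction for majority dynamics on an expander; compare [12]. Put
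$$
f(r)=\max\{r,\gamma\}^{1/16},
$$
and note that $f(r)<1$ for $0\le r\le\varrho_1$.

**Lemma 5.1.** *With probability at least $1-2/N$, the following holds for all $\mu$ and all $x$. If $s=d_H(x,\xi^\mu)\le\varrho_1N$, then*
$$
d_H(T(x),\xi^\mu)\le f(s/N)\,s .
$$

*Proof.* The idea is that each wrong output needs a total coupling of at least $1/4$ to the wrong inputs, while the total coupling between any two small sets is small.

Fix $\mu$ and put $u_i^\nu=\xi_i^\mu\xi_i^\nu$. Then $u^\mu=\mathbf 1$, and the vectors $u^\nu$, $\nu\ne\mu$, are independent and uniform on $\{-1,1\}^N$. Define
$$
S(J,I)=\sum_{\nu=1}^M\sum_{j\in J}\sum_{i\in I}b_{ji}\,u_j^\nu u_i^\nu ,
$$
and write $S(j,I)$ when $J=\{j\}$. We will show that each of the following two statements fails with probability at most $N^{-2}$:
$$
S(j,V)\ge\tfrac12\quad\text{for all }j\in V, \tag{5.1}
$$
$$
S(J,I)\le\tfrac14f(s/N)\,s\quad\text{for all integers }1\le s\le\varrho_1N\text{ and all }|I|,|J|\le s. \tag{5.2}
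$$
Since $M\le N$, both then hold for every $\mu$ with probability at least $1-2/N$.

*The two statements imply the lemma.* Let $x$ differ from $\xi^\mu$ exactly on $I$, where $|I|=s$. The argument of the sign in $T_j(x)$, multiplied by $\xi_j^\mu/d_j$, equals $S(j,V)-2S(j,I)$. By (5.1),
$$
T_j(x)\ne\xi_j^\mu\quad\Longrightarrow\quad S(j,I)\ge\tfrac14 .
$$
If $s=0$, there is thus no wrong output. If $s\ge1$, then by (5.2) every set $J$ of at most $s$ wrong outputs satisfies
$$
|J|\le4S(J,I)\le f(s/N)\,s<s .
$$
So there are fewer than $s$ wrong outputs, and we may take $J$ to be the set of all of them.

*Proof of (5.1).* This is the usual stability estimate (compare [11]) with room to spare. The quantity $d_j(S(j,V)-1)$ is the sum of the $(M-1)d_j$ variables $u_j^\nu u_i^\nu$, where $\nu\neq\mu$ and $i$ is adjacent to $j$. Conditioning on the $u_j^\nu$ shows that these are independent uniform signs. By Hoeffding's inequality [5], a sum of at most $n$ such signs is below $-y<0$ with probability at most $e^{-y^2/(2n)}$. Therefore
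$$
\mathbb P\big[S(j,V)<\tfrac12\big]\le e^{-d_j/(8M)}\le N^{-3}.
$$
Now sum over $j$.

*Proof of (5.2).* Fix $s$ and put
$$
r=s/N,\qquad L=\log(e/r),\qquad \varepsilon=f(r)/32 .
$$
We have to show that $S(J,I)\le8\varepsilon s$. Note that $1\le L\le2\min\{r^{-1/4},\log N\}$ and $f(r)\le c_1/128$. So the number $\eta$ of Lemma 4.1 satisfies
$$
\eta\min\{M,L\}\le\frac8{c_1^2}\big(r^{1/4}+\gamma\big)\le\frac{16}{c_1^2}f(r)^4\le\varepsilon^2. \tag{5.3}
$$
Given $I$ and $J$, let $Q$ be the matrix of Lemma 4.1, so that
$$
S(J,I)=\sum_{\nu=1}^M(u^\nu)^{\mathsf T}Qu^\nu .
$$
Each summand is at most $\sum q_{ji}\le\eta s$. If $M\le L$, this and (5.3) already give $S(J,I)\le\varepsilon^2s\le8\varepsilon s$.

If $M>L$, put $t=L/\varepsilon$. By (5.3), $t\eta\le\varepsilon\le1/4$ and $t^2\eta\le L$. Bound the summand $\nu=\mu$ by $\eta s$, and apply Lemma 4.3 with the matrix $tQ$ to each of the other summands. By independence, and since $M\le\delta$,
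$$
\mathbb Ee^{tS(J,I)}\le\exp\Big(t\eta s+2Mt^2\frac{\eta s}{\delta}\Big)\le e^{3Ls}.
$$
Markov's inequality gives $\mathbb P[S(J,I)>8\varepsilon s]\le e^{-5Ls}$.

At most $(eN/s)^s=e^{Ls}$ subsets of $V$ have at most $s$ elements. The probability that some pair $(I,J)$ violates the bound is therefore at most $e^{-3Ls}$. This is at most $N^{-3}$, because $Ls=s\log(eN/s)$ increases on $[1,N]$. Summing over $s$ finishes the proof. ∎

It remains to iterate.

*Proof of Theorem 3.1.* Work on the event of Lemma 5.1. Let $d_H(x,\xi^\mu)\le\varrho_1N$ and put $r_n=d_H(T^n(x),\xi^\mu)/N$. By induction, the sequence $(r_n)$ is nonincreasing and
$$
r_{n+1}\le r_n\max\{r_n,\gamma\}^{1/16}.
$$
Note also that $r_n<1/N$ forces $r_n=0$.

Let $n_0=\lceil17\log\log N\rceil$, and suppose that $r_{n_0}>\gamma$. Then $r_{n+1}\le r_n^{17/16}$ for all $n<n_0$. Since $(17/16)^{17}>e$ and $\varrho_1<1/e$, we get $r_{n_0}\le\varrho_1^{\log N}<1/N$. Thus $r_{n_0}=0$, a contradiction.

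Hence $r_{n_0}\le\gamma$, and so $r_{n_0+n}\le\gamma^{1+n/16}$ for all $n\ge0$. For $n\ge16\log N/\log(1/\gamma)$ this is less than $1/N$, which means that $T^{n_0+n}(x)=\xi^\mu$. ∎
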